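\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\set}[1]{\left\{ #1 \right\}}
\newcommand{\dist}{\mathrm{dist}}

\title{Tight bounds on universal graphs\\ for mean payoff games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Universal graphs measure the cost of solving games by separating automata.
For mean payoff games with $n$ vertices, Fijalkow, Gawrychowski, and Ohlmann bounded their size in terms of the largest weight $N$ and of the number $k$ of weights, in both cases up to a factor of about $n^2$.

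We close both gaps.
For weights in $[-N,N]$ the optimal size is $\Theta(nN^{1-1/n})$ for all $n$ and $N$, and it is $(1+o(1))\,nN^{1-1/n}$ as $n \to \infty$, uniformly in $N$.
For the worst set of $k$ weights it is $\binom{k+\lfloor n/2 \rfloor}{k}$ up to a factor $2^{O(\min(n,k))}$, for all $n$ and $k$.
In particular it is $\Theta(n^k)$ for fixed $k$ and $\Theta(k^{\lfloor n/2 \rfloor})$ for fixed $n$.
We also show that it is $2^{\Theta(n)}$ for $k = n$.

Finally, the same authors asked which sets of weights have small universal graphs.
We answer this question for quasipolynomial size.
\end{abstract}

\section{Introduction}
In a mean payoff game two players, Eve and Adam, move a token forever along the edges of a finite graph with integer weights.
Eve wins if the lower limit of the average weight is non-negative.
Throughout, $n$ is the number of vertices, $m$ the number of edges, $N$ the largest absolute value of a weight, and $k$ the number of distinct weights.

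\paragraph*{Early results}
Both players have optimal positional strategies~\cite{EM79,GKK88}.
Zwick and Paterson~\cite{ZP96} gave a pseudopolynomial algorithm, and Brim, Chaloupka, Doyen, Gentilini, and Raskin~\cite{BCDGR11} brought the running time down to $O(nmN)$.

\paragraph*{Separating automata and universal graphs}
The quasipolynomial algorithm for parity games~\cite{CJKLS17} can be described as a product of the game with a so-called separating automaton~\cite{BC18}, and no such automaton has less than quasipolynomial size~\cite{CDFJLP19}.
Colcombet and Fijalkow~\cite{CF18} showed that the smallest separating automaton has the size of the smallest universal graph.
For mean payoff with weights in a set $W$, a universal graph is a graph without negative cycles which receives a homomorphism from every $n$-vertex graph without negative cycles.
We write $u(n,W)$ for its least size, and $u(n,k)$ for the maximum of $u(n,W)$ over the sets $W$ of at most $k$ integers.

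\paragraph*{Known bounds}
Fijalkow, Gawrychowski, and Ohlmann~\cite{FGO18} proved\footnote{They use the open interval $(-N,N)$, which amounts to changing $N$ by one.}
\[
N^{1-1/n} \le u(n,[-N,N]) \le O\left(\min\left(nN,\ n(nN)^{1-1/n}\right)\right)
\]
and, for fixed $k$,
\[
\Omega(n^{k-2}) \le u(n,k) \le n^k .
\]
The precise form of the last lower bound is $\left((n-1)/(k-1)^2\right)^{(k-1)^2/k}$.
It never exceeds $2^{O(\sqrt n)}$, and it is trivial for $k > \sqrt n + 1$.
The published versions of this work are~\cite{FGO20,CFGO22}, and we know of no later improvement of these bounds.

\paragraph*{Recent algorithms}
Preprints from 2026 announce quasipolynomial~\cite{Ope26a} and then strongly polynomial~\cite{Ope26b,Com26} algorithms for mean payoff games, by other methods.
We do not use them, and we do not claim a faster algorithm.
Our subject is the size of universal graphs, hence of separating automata, which these algorithms do not determine.

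\paragraph*{Contributions}
We prove three theorems. Implied constants are absolute unless a parameter is said to be fixed.

\paragraph*{Section~\ref{sec:largest}: Parametrised by the largest weight}
\begin{itemize}
\item For all $n \ge 2$ and $N \ge 1$, the ratio of $u(n,[-N,N])$ to $nN^{1-1/n}$ lies between $1/e$ and $3$.
\item This ratio tends to $1$ as $n \to \infty$, uniformly in $N$.
\end{itemize}

\paragraph*{Section~\ref{sec:number}: Parametrised by the number of weights}
\begin{itemize}
\item For all $n,k \ge 2$, the value $u(n,k)$ is within a factor $2^{O(\min(n,k))}$ of $\binom{k+\lfloor n/2 \rfloor}{k}$.
\item It is $\Theta(n^k)$ for fixed $k$, $\Theta(k^{\lfloor n/2 \rfloor})$ for fixed $n$, and $2^{\Theta(n)}$ for $k=n$.
\end{itemize}

\paragraph*{Section~\ref{sec:any}: Arbitrary sets of weights}
We define a number $\delta(n,W)$ which measures how finely positive and negative sums of weights interleave.
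\begin{itemize}
\item For every $W$ we have $\delta(n,W)^{1/2} \le u(n,W) \le \left(n\, \delta(n,W) \log 2N\right)^{O(\log n)}$.
\item Hence $u(n,W)$ is quasipolynomial in $n + \log N$ if and only if $\delta(n,W)$ is.
\end{itemize}

\paragraph*{Origin of the techniques}
The reduction to sets of integers, and the use of cycles of weight zero to force patterns, come from~\cite{FGO18}.
Alon, Bukh, and Sudakov~\cite{ABS09} studied subsets of a group containing a translate of every set of $n$ elements.
Our upper bound in Section~\ref{sec:largest} uses their two constructions, one random and one based on Singer's theorem~\cite{Sin38}, and the lower bound with constant $1/e$ is their counting argument.

Counting alone gives neither the constant $1$ nor the bound $\Omega(n^k)$.
For these we perturb the patterns at random on several scales.
The resulting Lemma~\ref{lem:chains} is a discrete relative, in arbitrary dimension, of Marstrand's theorem that a plane set covering all curves of length one has area bounded away from zero~\cite{Mar79}; see also F\"assler and Orponen~\cite{FO18}.
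The case $r=2$ of Lemma~\ref{lem:paths} is close to a result of Zhelezov~\cite{Zhe17} on additive bases for the vectors of Hamming weight three.

\section{Definitions}
Intervals such as $[i,j]$ and $[i,j)$ consist of integers, except for the windows of Section~\ref{sec:any}.
We write $\log$ for the binary logarithm, $\e_1,\e_2,\dots$ for the standard basis vectors, and $\one$ for the all-ones vector.

\paragraph*{Graphs}
A graph has a finite set $V$ of vertices and a set $E \subseteq V \times \Z \times V$ of weighted edges, and its size is $|V|$.
It is an $(n,W)$-graph if it has at most $n$ vertices and its weights belong to the finite set $W$.
It \emph{satisfies mean payoff} if none of its cycles has negative total weight.
In that case $\dist(v,v')$ denotes the least weight of a path from $v$ to $v'$.

As in~\cite{CFGO22}, we do not ask that all vertices be reachable from an initial one.
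The graphs used in our lower bounds are strongly connected, so these bounds also hold under the convention of~\cite{FGO18}.

\paragraph*{Potentials}
A \emph{potential} is a map $\phi : V \to \R$ such that $\phi(v') - \phi(v) \le w$ for every edge $(v,w,v')$.
The edge is \emph{tight} if equality holds.
Summing along a cycle shows that a graph with a potential satisfies mean payoff, and that every edge of a cycle of weight zero is tight.
Conversely, if a graph satisfies mean payoff, then the least weight of a (possibly empty) path ending in $v$ defines an integer potential.
Its values lie in $[-(n-1)N,0]$.

\section{Universal graphs}
A homomorphism between graphs is a map on vertices which sends each edge to an edge of the same weight.

\begin{definition}
A graph with weights in $W$ is $(n,W)$-universal if it satisfies mean payoff and receives a homomorphism from each $(n,W)$-graph satisfying mean payoff.
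A finite set $U \subseteq \Z$ is $(n,W)$-universal if each $(n,W)$-graph satisfying mean payoff has a potential with values in~$U$.
\end{definition}

The next two lemmas are in essence from~\cite{FGO18}. They let us work with sets of integers only.

\begin{lemma}\label{lem:sets}
The least size of an $(n,W)$-universal set is $u(n,W)$.
\end{lemma}
\begin{proof}
The image of an integer potential of a universal graph is a universal set.
Conversely, turn a universal set $U$ into a graph by putting an edge $(z,w,z')$ whenever $w \in W$ and $z'-z \le w$.
The identity is a potential of this graph, and potentials with values in $U$ are homomorphisms into it.
\end{proof}

\begin{lemma}\label{lem:patterns}
Let $U$ be an $(n,W)$-universal set and $x_1,\dots,x_\ell$ be integers, with $\ell \le n$.
Then $U$ contains a translate of $\set{x_1,\dots,x_\ell}$ in each of the following cases:
\begin{enumerate}
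\item[(a)] both $x_{i+1}-x_i$ and $x_i - x_{i+1}$ belong to $W$ for all $i < \ell$;
\item[(b)] $x_{i+1}-x_i$ belongs to $W$ for all $i<\ell$, and so does $x_1 - x_\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
On the vertices $1,\dots,\ell$, consider the two-way path in case (a) and the cycle in case (b), giving the edge from $i$ to $j$ the weight $x_j - x_i$.
All cycles have weight zero and every edge is on a cycle.
So for a potential with values in $U$ all edges are tight, and this potential has the form $i \mapsto y + x_i$.
\end{proof}

\section{Parametrised by the largest weight}\label{sec:largest}

\begin{theorem}\label{thm:largest}
For all $n \ge 2$ and $N \ge 1$,
\begin{itemize}
\item $\frac 1e\, n N^{1-1/n} \le u(n,[-N,N]) \le 3\, n N^{1-1/n}$;
\item $u(n,[-N,N]) = \left(1 + O\left(\frac{\log n}{\sqrt n}\right)\right) n N^{1-1/n}$.
\end{itemize}
\end{theorem}

\subsection*{Upper bound}

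\begin{proposition}
The value $u(n,[-N,N])$ is at most $3nN^{1-1/n}$, and also at most $\left(1+O\left(\frac{\log n}{n}\right)\right) nN^{1-1/n}$.
\end{proposition}

\begin{proof}
Call $S \subseteq \Z/M\Z$ \emph{rich} if it contains a translate of every set of at most $n$ residues.
Given a rich set with $M \le N$, let
\[
U = \set{z \in [0,(n-1)N+M) : z \bmod M \in S}.
\]
An $(n,[-N,N])$-graph satisfying mean payoff has a potential with values in $[0,(n-1)N]$, and adding a suitable $y \in [0,M)$ moves these values into $U$.
Hence
\begin{equation}\label{eq:rich}
u(n,[-N,N]) \le |U| \le \left((n-1)N + 2M\right) \frac{|S|}{M} \le (n+1)N\, \frac{|S|}{M}.
\end{equation}
Let $x = N^{1/n}$. We look for rich sets of density close to $1/x$, following~\cite{ABS09}.

\emph{Algebraic construction.}
Let $q \le x-1$ be a prime.
The group $\F_{q^{n+1}}^* / \F_q^*$ is cyclic of order $M = 1+q+\dots+q^n \le (q+1)^n \le N$.
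Fix a non-zero $\F_q$-linear form $f$ on $\F_{q^{n+1}}$ and let $S$ be the set of classes on which $f$ vanishes, so that $|S|/M < 1/q$.
For any $z_1,\dots,z_n$, the $n$ linear equations $f(yz_i)=0$ have a solution $y \ne 0$, because the dimension is $n+1$.
Thus $S$ is rich.

If $x \ge 3$, Bertrand's postulate allows us to take $q > x/2$, and~\eqref{eq:rich} gives the bound $2(n+1)N/x \le 3nN/x$.
If $x<3$, the universal set $[0,(n-1)N]$ has size at most $nN < 3nN/x$.
This proves the first claim.

If $\ln N > n^2$, then $\ln x > n$.
The prime number theorem with its classical error term allows us to take $q \ge (1-O(1/n))\,x$, which proves the second claim in this case.

\emph{Random construction.}
Suppose $\ln N \le n^2$. Let $M = N$ and $p = (2n^5)^{1/n}/x$.
If $p \ge 1$ we take for $S$ the whole group.
Otherwise we put each residue in $S$ independently with probability $p$.
A non-empty set of at most $n$ residues has at least $N/n^2$ pairwise disjoint translates, as a greedy choice shows.
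The probability that $S$ contains none of them is at most $\exp(-p^nN/n^2) = e^{-2n^3}$.
There are at most $N^n \le e^{n^3}$ such sets, so $S$ fails to be rich with probability at most $e^{-n^3} < 1/(n+1)$.
By Markov's inequality, $|S| > (1+1/n)pN$ has probability at most $n/(n+1)$.
So there is a rich set of density at most $(1+1/n)p = (1+O(\frac{\log n}{n}))/x$, and~\eqref{eq:rich} concludes.
\end{proof}

\subsection*{Lower bound}

\begin{proposition}
The value $u(n,[-N,N])$ is at least $\frac 1e nN^{1-1/n}$, and also at least $\left(1-O\left(\frac{\log n}{\sqrt n}\right)\right) nN^{1-1/n}$.
\end{proposition}

The first bound counts patterns.
For the second we place $n$ points at distance almost $N$ from each other and perturb them twice.
Small shifts of single points force the universal set to be dense around the pattern.
Large shifts of blocks of points then spread this density over a length of almost $nN$.

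\begin{proof}
Let $U$ be a universal set.
Up to translation there are $N^{n-1}$ sets of $n$ integers whose consecutive gaps are in $[1,N]$.
By Lemma~\ref{lem:patterns}(a) we get $N^{n-1} \le \binom{|U|}{n} \le (e|U|/n)^n$, which is the first claim.

For the second claim we may assume that $n$ is large. Let
\[
b = \lfloor \sqrt n \rfloor, \qquad B = \lfloor n/(b+1) \rfloor, \qquad h = n - Bb,
\]
\[
A = \lceil N/\sqrt n \rceil, \qquad P = N-A+1, \qquad Q = BbP, \qquad R = \lceil A/\sqrt n \rceil, \qquad A' = A+R-1.
\]
These satisfy
\[
B \le h \le 3\sqrt n, \qquad (1-4/\sqrt n)\,nN \le Q \le nN, \qquad A' \le (1+1/\sqrt n)A, \qquad 1 \le Q/A' \le n^{3/2}.
\]
The set $Y$ of multiples of $R$ in $[0,Q)$ has at most $n^2$ elements, since $R \ge N/n$.
Let $S \subseteq \Z/Q\Z$ be the reduction of $U$ modulo $Q$, and let $g(z)$ be the number of $t \in [0,A')$ such that $z+t \in S$.
Then $g \le |S|$ and $\sum_{z \in \Z/Q\Z} g(z) = A'|S|$.

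\emph{Small shifts.}
Let $c_1,\dots,c_n$ be integers with $|c_{i+1}-c_i| \le P$. We claim that
\begin{equation}\label{eq:fine}
A^{n-1} \le \sum_{y \in Y} \prod_{i=1}^n g(y+c_i).
\end{equation}
Take $\xi \in [0,A)^n$ with $\xi_1=0$.
Consecutive terms of the sequence $(c_i+\xi_i)$ differ by at most $P+A-1=N$.
By Lemma~\ref{lem:patterns}(a) there are $y \in Y$ and $\rho \in [0,R)$ such that $y+\rho+c_i+\xi_i \in S$ for all $i$.
The numbers $t_i = \rho+\xi_i$ are in $[0,A')$ and determine $\xi$, as $\xi_i = t_i-t_1$.
The right-hand side of~\eqref{eq:fine} counts all tuples $(y,t_1,\dots,t_n) \in Y \times [0,A')^n$ with $y+c_i+t_i \in S$ for all $i$, so the claim follows.

\emph{Large shifts.}
Draw $s_0,\dots,s_{B-1}$ independently and uniformly from $[0,P)$.
The sequence $c$ begins with $h-B$ copies of $0$.
Then, for $j = 0,\dots,B-1$, it continues with the point $jbP$ followed by the \emph{block} of $b$ points $(jb+i)P+s_j$, $i \in [0,b)$.
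It has $n$ terms, and its gaps are at most $P$.
Let
\[
Z_j(y) = \frac 1b \sum_{i=0}^{b-1} g\left(y+(jb+i)P+s_j\right).
\]
In~\eqref{eq:fine}, we bound $g$ by $|S|$ at the $h$ points outside the blocks, and we apply the inequality of arithmetic and geometric means in each block:
\[
A^{n-1} \le |S|^h \sum_{y \in Y} \prod_j Z_j(y)^b \le |S|^h \Big( \sum_{y \in Y} \prod_j Z_j(y) \Big)^b.
\]
For fixed $y$ the variables $Z_j(y)$ are independent, and $\E Z_j(y)$ is the average of $g$ over $y + [jbP,(j+1)bP)$.
These $B$ intervals partition $\Z/Q\Z$.
Using the inequality of means again, we get $\E \prod_j Z_j(y) \le (A'|S|/Q)^B$.
Hence some outcome gives
\[
A^{n-1} \le |S|^h\, n^{2b} \left( A'|S|/Q \right)^{n-h}.
\]
We rearrange, and use $A \le N$ and $2b + 3h/2 \le 7\sqrt n$:
\[
|S|^n \ge \frac{Q^n}{A} \left(\frac{A}{A'}\right)^n n^{-2b} \left(\frac{A'}{Q}\right)^h
\ge \frac{Q^n}{N} \left(1+\frac 1{\sqrt n}\right)^{-n} n^{-7\sqrt n}.
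\]
Taking $n$-th roots concludes, since $|U| \ge |S|$.
\end{proof}

\section{Parametrised by the number of weights}\label{sec:number}
In this section $r = \lfloor n/2 \rfloor$ and $\mu = \min(k,r)$.

\begin{theorem}\label{thm:number}
For all $n,k \ge 2$,
\begin{itemize}
\item $2^{-21\mu} \binom{k+r}{k} \le u(n,k) \le 2^{\mu} \binom{k+r}{k}$;
\item $u(n,k) \ge 2^{\mu/6}$.
\end{itemize}
\end{theorem}

\begin{corollary}
We have $u(n,k) = \Theta(n^k)$ for fixed $k \ge 2$, and $u(n,k) = \Theta(k^{\lfloor n/2 \rfloor})$ for fixed $n \ge 2$.
For all $n,k \ge 2$ we have $\log u(n,k) = \Theta\left(\mu \log \frac{n+k}{\mu}\right)$.
\end{corollary}

\subsection*{Upper bound}

\begin{proposition}\label{prop:ball}
We have $u(n,k) \le 2^\mu \binom{k+r}{k}$.
\end{proposition}

\begin{proof}
Let $W = \set{w_1,\dots,w_k}$ and $U = \set{\sum_i x_iw_i : x \in \Z^k,\ \sum_i |x_i| \le r}$.
Grouping the vectors $x$ by their number $j$ of non-zero coordinates gives
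\[
|U| \le \sum_{j=0}^{\mu} 2^j \binom kj \binom rj \le 2^\mu \binom{k+r}{k}.
\]
We show that $U$ is universal.
In this proof connectivity ignores the direction of edges.
It suffices to consider a connected $(n,W)$-graph satisfying mean payoff.

Choose an integer potential for which the tight edges form as few components as possible.
Suppose that a component $C$ is not the whole graph.
If some edge enters $C$, raise the potential on $C$ until one such edge becomes tight.
Otherwise some edge leaves $C$, and we lower the potential on $C$ until one such edge becomes tight.
In both cases we obtain a potential with fewer components, which is impossible.

So there is a spanning tree of tight edges.
Its centre is at most $r$ edges away from every vertex.
After we shift the potential to be $0$ at the centre, its values are in $U$.
\end{proof}

\subsection*{Lower bound for few weights}

\begin{proposition}\label{prop:few}
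We have $u(n,k) \ge \left( \frac{n}{2^{15}k} \right)^k$.
\end{proposition}

We will choose the weights so that every monotone path in a cube of side about $n/k$ extends to a cycle of weight zero.
The core of the proof is that a set containing a translate of each such path must have density $2^{-O(k)}$, whatever the side of the cube.

Let $L = 4^J$ with $J \ge 1$, and let $\Gamma = \Z/L^k\Z$.
The homomorphism $\psi : \Z^k \to \Gamma$ given by $\psi(x) = \sum_i x_iL^{i-1}$ restricts to a bijection on $[0,L)^k$.
A \emph{chain} is a subset of $\Z^k$ which is totally ordered by the coordinatewise order.

\begin{lemma}\label{lem:chains}
If $S \subseteq \Gamma$ contains a translate of $\psi(C)$ for every chain $C \subseteq [0,L)^k$, then $|S| \ge (L/2^{13})^k$.
\end{lemma}

We build a random chain by repeated splitting, and then average out the random choices from the finest scale to the coarsest.
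At scale $j$ there are $2^j$ independent choices, but only $2^{O(jk)}$ translations need to be distinguished.
The losses therefore form a convergent product.

\begin{proof}
Let $A_j = L/4^j$.
We define \emph{$j$-sequences} of $2^j$ points of $\Z^k$, for $j \in [0,J]$.
The only $0$-sequence is $(0)$.
A $j$-sequence is obtained from a $(j-1)$-sequence by replacing each point $x$ by two points
\[
x+\xi, \qquad x+2A_j\one+\xi', \qquad \text{with offsets } \xi,\xi' \in [0,A_j)^k.
\]
By induction, the cubes $x+[0,A_j)^k$ attached to the points of a $j$-sequence are contained in $[0,L)^k$, and each of them lies entirely below the next.
In particular every $J$-sequence is a chain in $[0,L)^k$.

Let $R_0 = 1$ and $R_j = \max(1,L/8^j)$ for $j \ge 1$.
Let $Y_j$ be the image under $\psi$ of the points of $[0,L)^k$ whose coordinates are multiples of $R_j$.
Then $Y_0 = Y_J = \Gamma$, and $|Y_j| \le 8^{jk}$ for $j \ge 1$.
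Every element of $\Gamma$ has the form $y' + \psi(\rho)$ with $y' \in Y_j$ and $\rho \in [0,R_j)^k$.

Let $g_J$ be the indicator function of $S$, let $\theta_J = 1$, and for $j \in [1,J]$ define
\[
g_{j-1}(z) = \frac{1}{2A_j^k} \sum_{\varepsilon \in \set{0,1}}\ \sum_{\xi \in [0,A_j+R_{j-1}-1)^k} g_j\left(z+\psi(2\varepsilon A_j\one+\xi)\right),
\qquad
\theta_{j-1} = 8^{-jk/2^j}\, \theta_j.
\]
We prove by downward induction on $j$ that for every $j$-sequence $(x_i)$ there is $y \in Y_j$ with
\begin{equation}\label{eq:invariant}
\prod_{i=1}^{2^j} g_j(y+\psi(x_i)) \ge \theta_j^{2^j}.
\end{equation}
For $j=J$ this is the assumption on $S$.

Assume it for some $j \ge 1$ and fix a $(j-1)$-sequence $(x_i)$.
Draw the $2^j$ offsets independently and uniformly.
For every outcome, the sum over $y \in Y_j$ of the product in~\eqref{eq:invariant}, formed with the resulting $j$-sequence, is at least $\theta_j^{2^j}$.
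Taking expectations, we find $y \in Y_j$ such that
\[
\prod_{i=1}^{2^{j-1}} a_{i,0}\, a_{i,1} \ge \frac{\theta_j^{2^j}}{8^{jk}} = \theta_{j-1}^{2^j},
\qquad \text{where } a_{i,\varepsilon} = \frac 1{A_j^k} \sum_{\xi \in [0,A_j)^k} g_j\left(y+\psi(x_i+2\varepsilon A_j\one+\xi)\right).
\]
Write $y = y'+\psi(\rho)$ with $y' \in Y_{j-1}$ and $\rho \in [0,R_{j-1})^k$.
Since $\rho+[0,A_j)^k \subseteq [0,A_j+R_{j-1}-1)^k$, we have
\[
\sqrt{a_{i,0}\,a_{i,1}} \le \frac{a_{i,0}+a_{i,1}}{2} \le g_{j-1}(y'+\psi(x_i)).
\]
Multiplying over $i$ gives~\eqref{eq:invariant} for $j-1$.

For $j=0$ we obtain $y$ with $g_0(y) \ge \theta_0 \ge 64^{-k}$, because $\sum_{j \ge 1} j/2^j = 2$.
Write $\|g\|$ for the sum of the values of $g$.
As $R_0=1$ and $\psi$ is injective on $[0,A_1)^k$, we have $g_0(y) \le \|g_1\|/A_1^k$.
For $j \ge 2$ we have $R_{j-1}-1 \le L/8^{j-1} = 2^{3-j}A_j$, so $\|g_{j-1}\| \le (1+2^{3-j})^k \|g_j\|$.
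Finally $\prod_{j \ge 2}(1+2^{3-j}) \le 6e < 32$ and $\|g_J\| = |S|$.
Altogether $64^{-k} \le (4/L)^k\, 32^k\, |S|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:few}]
The bound is trivial if $n<4k$.
Otherwise let $L$ be the largest power of $4$ with $kL \le n$, so that $L \ge 4$ and $L > n/(4k)$.
We choose the weights
\[
w_1 = 1-L^k, \qquad w_2 = L+L^k, \qquad w_i = L^{i-1} \quad \text{for } i \in [3,k].
\]
Then $\sum_i x_iw_i$ reduces to $\psi(x)$ modulo $L^k$.
The vector $a = (L,L-1,\dots,L-1)$ satisfies $\sum_i a_i \le n$ and $\sum_i a_iL^{i-1} = L^k$, hence
\[
\sum_i a_iw_i = L^k - L \cdot L^k + (L-1)L^k = 0.
\]
Every chain in $[0,L)^k$ lies on a path from $0$ to $a$ with steps in $\set{\e_1,\dots,\e_k}$.
The image of this path under $x \mapsto \sum_i x_iw_i$ returns to $0$ after at most $n$ steps.
By Lemma~\ref{lem:patterns}(b), every universal set contains a translate of this image.
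So the reduction of a universal set modulo $L^k$ satisfies the assumption of Lemma~\ref{lem:chains}.
\end{proof}

\subsection*{Lower bound for many weights}

\begin{proposition}\label{prop:many}
Let $d = \lfloor k/2 \rfloor$. Then $u(n,k) \ge \left(\frac{d}{2^{16}r}\right)^r$ and $u(n,k)^2 \ge \binom{d+n-1}{d}$.
\end{proposition}

The second inequality only uses the two ends of a path.
For even $n$ it misses the right order by a factor of about $\sqrt k$, and the next two lemmas recover this factor.

An \emph{edge} of a finite set $X \subseteq \Z^d$ is a pair $(x,x+\e_a)$ of points of $X$.
It has tail $x$, head $x+\e_a$, and letter $a$.

\begin{lemma}\label{lem:types}
Let $t \ge 1$ be an integer, $\sigma \ge 1$, $D = 3t\sigma$, and $|X| < \sigma^t$.
Each edge of $X$ can be given a type, \emph{forward}, \emph{backward}, or \emph{neutral}, so that every point is
\begin{itemize}
\item the tail of at most $t$ forward edges and the head of at most $t$ backward edges;
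\item the tail of at most $D$ neutral edges and the head of at most $D$ neutral edges.
\end{itemize}
\end{lemma}

\begin{proof}
We first show that a non-empty set $F$ of edges has a tail belonging, as a tail, to at most $t$ of its edges, or a head belonging, as a head, to at most $D$ of them.
Suppose not.
Start at a tail $x$ and walk along $F$ for $t$ rounds.
In round $i$, follow an edge with a letter $a_i \notin \set{b_1,\dots,b_{i-1}}$, picked by a fixed rule.
Then go back along any edge with a letter $b_i \notin \set{a_1,\dots,a_i,b_1,\dots,b_{i-1}}$.
There are at least $D-2t \ge t\sigma$ choices for each $b_i$.
The final point $x+\sum_i \e_{a_i} - \sum_i \e_{b_i}$ determines the set $\set{b_1,\dots,b_t}$.
So $|X| \ge (t\sigma)^t/t! \ge \sigma^t$, a contradiction.

Start with all edges, and repeatedly remove those leaving such a tail or those entering such a head.
This partitions the edges into $E_1$ and $E_2$, where each point is the tail of at most $t$ edges of $E_1$ and the head of at most $D$ edges of $E_2$.
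The same argument for $-X$ gives a partition into $E_3$ and $E_4$, where each point is the head of at most $t$ edges of $E_3$ and the tail of at most $D$ edges of $E_4$.
We call $E_1$ forward, $E_3 \setminus E_1$ backward, and $E_2 \cap E_4$ neutral.
\end{proof}

\begin{lemma}\label{lem:paths}
Let $\ell = 2r-1$. Suppose that for every word $a \in [1,d]^\ell$ the set $X \subseteq \Z^d$ contains points $x_0,\dots,x_\ell$ with $x_i-x_{i-1} = \e_{a_i}$ for all $i$.
Then $|X| \ge \left(\frac{d}{2^{16}r}\right)^r$.
\end{lemma}

\begin{proof}
Let $t=3r$, $\sigma = (d/t)^{1/3}$, and $D=3t\sigma$.
We may assume that $d \ge 2t$ and $|X| < \sigma^t = (d/t)^r$, as otherwise the bound holds.
Fix one path $x_0,\dots,x_\ell$ for each word, and give types to the edges of $X$ by Lemma~\ref{lem:types}.
Let
\[
K = 3^\ell\, t^r d^{r-1} |X| = 3^\ell\, t^\ell \sigma^{3(r-1)} |X|.
\]
We count words by following their paths.
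Starting from $x_0$, there are at most $t$ choices for a forward edge, $D$ for a neutral edge, and $d = t\sigma^3$ for a backward edge.
Starting from $x_\ell$, the roles of forward and backward are exchanged.

\emph{Words with no neutral edge.}
Fix the sequence of types.
One of the two types occurs at least $r$ times, so starting from the appropriate end we count at most $|X|\,t^rd^{r-1} \le K$ words.
In total there are at most $2^\ell K$ such words.

\emph{Words with a neutral edge.}
For $j \in [1,\ell]$ and $I \subseteq [1,d]$, let $\mathcal W(j,I)$ be the set of words whose $j$-th edge is neutral and whose only letter in $I$ is the one at position $j$.
We claim that $|\mathcal W(j,I)| \le 2 \cdot 3^\ell K$.

Let $\pi$ be the projection which sets the coordinates in $I$ to zero.
Apply Lemma~\ref{lem:types} a second time, to $\pi(X)$.
For a word in $\mathcal W(j,I)$, the projection collapses the $j$-th edge and maps the other $2r-2$ edges to a path in $\pi(X)$.
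Fix the sequence of types along this projected path, in one of at most $3^\ell$ ways.
Let $f$, $b$, and $\nu$ be its numbers of forward, backward, and neutral edges.
We show that at most $2K$ words remain.

Suppose first that $\min(f,b) \le r-2$, say $b \le f$; the other case is symmetric.
We follow the path from $x_0$, using the original type at position $j$ and the projected types elsewhere.
The number of words is at most
\[
|X|\, t^f D^{\nu+1} d^b \le 3^\ell\, t^\ell \sigma^{\nu+1+3b} |X| \le K,
\]
because $\nu+2b \le 2r-2$ and $b \le r-2$.

Otherwise $f=b=r-1$ and $\nu=0$.
Let $\bar a$ be the word $a$ with its $j$-th letter deleted.
It is the word read along the projected path, which goes from $\pi(x_0)$ to $\pi(x_\ell)$.
So the remaining words produce at most $|X|(td)^{r-1}$ pairs $(x_0,\bar a)$, and at most as many pairs $(x_\ell,\bar a)$.
For fixed $\bar a$, consider the bipartite graph having one edge between $x_0$ and $x_\ell$ for each remaining word.
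We have $x_\ell-x_0 = c+\e_{a_j}$, where $c$ depends only on $\bar a$, and the letters $a_j$ are distinct.
A cycle would give a vanishing alternating sum of distinct basis vectors.
Hence this graph is a forest, and has no more edges than vertices.
Summing over $\bar a$, we count at most $2|X|(td)^{r-1} \le 2K$ words. This proves the claim.

\emph{Conclusion.}
At least $(d/2)^\ell$ words have pairwise distinct letters, since $d \ge 2\ell$.
If the $j$-th edge of such a word is neutral, then the word belongs to $\mathcal W(j,I)$ with probability $2^{-\ell}$ for a uniformly random set $I$.
Therefore
\[
(d/2)^\ell \le 2^\ell K + \ell \cdot 2^\ell \cdot 2 \cdot 3^\ell K \le 18^\ell K.
\]
This gives $|X| \ge 108^{-\ell}(d/t)^r$, and $3 \cdot 108^2 < 2^{16}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:many}]
Let $B$ be an integer larger than the bound of Proposition~\ref{prop:ball}, and let $W = \set{\pm B^i : i \in [1,d]}$.
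Let $U$ be a smallest $(n,W)$-universal set, so $|U|<B$.
Join $z$ and $z+B^i$ whenever both are in $U$, and count a traversal of this link as $\e_i$ or $-\e_i$ according to its direction.
Along a simple cycle these vectors add up to some $m \in \Z^d$ with $\sum_i m_iB^i=0$ and $|m_i|<B$, which forces $m=0$.
Hence there is a map $\lambda : U \to \Z^d$ with $\lambda(z+B^i) = \lambda(z)+\e_i$ for every link.

By Lemma~\ref{lem:patterns}(a), the set $X = \lambda(U)$ contains a translate of every path with at most $n-1$ steps in $\set{\e_1,\dots,\e_d}$.
As $|X| \le |U|$ and $2r-1 \le n-1$, Lemma~\ref{lem:paths} gives the first inequality.
For the second, $X-X$ contains all the $\binom{d+n-1}{d}$ non-negative integer vectors whose coordinates sum to at most $n-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:number}]
The upper bound is Proposition~\ref{prop:ball}.
If $k \le r$, then $\binom{k+r}{k} \le (en/k)^k$ and we apply Proposition~\ref{prop:few}.
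If $k>r$, then $\binom{k+r}{k} \le (8k/r)^r$ and we apply Proposition~\ref{prop:many}, with $d \ge k/3$.
The second item follows from $\binom{d+n-1}{d} \ge 2^{\min(d,n-1)} \ge 2^{\mu/3}$.
\end{proof}

\section{Arbitrary sets of weights}\label{sec:any}
The lower bounds above use specially chosen weights, whereas the weights encoding parity games have universal graphs of quasipolynomial size.
We now identify the parameter responsible for this difference.

\begin{definition}
An $(n,W)$-\emph{window} is a real interval $[-\dist(v',v),\dist(v,v')]$, where $v$ and $v'$ are vertices of a strongly connected $(n,W)$-graph satisfying mean payoff.
We let $\delta(n,W)$ be the largest number of pairwise disjoint $(n,W)$-windows.
\end{definition}

Every window has the form $[-y,x]$, where $x$ and $y$ are sums of fewer than $n$ weights.
Conversely, if $x$ and $y$ are non-empty sums with at most $n$ terms in total and $x+y \ge 0$, then a single cycle shows that $[-y,x]$ is a window.

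\begin{theorem}\label{thm:any}
For all $n \ge 2$, $N \ge 1$, and $W \subseteq [-N,N]$,
\[
\delta(n,W)^{1/2} \le u(n,W) \le \left( n\, \delta(n,W) \log 2N \right)^{O(\log n)}.
\]
\end{theorem}

\subsection*{Upper bound}
We start from a potential which leaves room on every constraint, and round it along a tree of logarithmic depth.

\begin{proof}
For a finite family of intervals, the least number of points meeting all of them equals the largest number of pairwise disjoint ones.
So some set $T$ of $\delta(n,W)$ points meets every window. Let
\[
\Delta = \set{t + j\,2^i/n^2 : t \in T,\ i,j \in \Z,\ |j| \le 2n^3,\ 0 \le i \le \log(2nN)},
\]
and let $U_0$ be the set of integer parts of sums of at most $\log n$ elements of $\Delta$.
Then $|U_0| \le (|\Delta|+1)^{\log n}$.

Consider first a strongly connected $(n,W)$-graph satisfying mean payoff, with vertex set $V$.
The function $s(v,v') = \dist(v,v')+\dist(v',v)$ is the length of the window of $(v,v')$.
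It is symmetric, satisfies the triangle inequality, and takes integer values between $0$ and $2nN$.
Let $\phi(v) = \frac{1}{|V|}\sum_{\rho \in V} \dist(\rho,v)$. Then
\begin{equation}\label{eq:room}
\dist(v,v') - \left(\phi(v')-\phi(v)\right) = \frac 1{|V|} \sum_{\rho \in V} \left(\dist(\rho,v)+\dist(v,v')-\dist(\rho,v')\right) \ge \frac{s(v,v')}{n},
\end{equation}
since all terms are non-negative and the term $\rho=v'$ equals $s(v,v')$.
In particular $\phi(v')-\phi(v)$ lies in the window of $(v,v')$.

We now run Kruskal's algorithm with union by size.
Initially each vertex is a rooted tree.
We scan the pairs of vertices by non-decreasing value of $s$.
When a pair of value $\lambda$ lies in two different trees, the root of the smaller tree becomes a child of the other root, and the new link is marked $\lambda$.
The final tree has three properties.
\begin{enumerate}
\item[(i)] Its depth is at most $\log n$, since the tree containing a vertex at least doubles whenever the depth of that vertex grows.
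\item[(ii)] The ends $p,v$ of a link marked $\lambda$ satisfy $s(p,v) \le n\lambda$, since they are connected through fewer than $n$ pairs of value at most $\lambda$.
\item[(iii)] The links between $v$ and $v'$ have marks at most $s(v,v')$, since $v$ and $v'$ are in the same tree once their pair has been scanned.
\end{enumerate}
Let $v$ be a child of $p$, with a link marked $\lambda$.
The window of $(p,v)$ meets $T$, so by (ii) we can write $\phi(v)-\phi(p) = t+z$ with $t \in T$ and $|z| \le n\lambda$.
If $\lambda=0$, then $z=0$.
Otherwise we round $z$ towards zero to a multiple of $2^i/n^2$, where $2^i \le \lambda<2^{i+1}$.
In both cases we obtain $\alpha_v \in \Delta$ within $\lambda/n^2$ of $\phi(v)-\phi(p)$.

Define $\phi'$ to be $0$ at the root, and $\phi'(v) = \phi'(p)+\alpha_v$ elsewhere.
By (iii), the differences $\phi'(v')-\phi'(v)$ and $\phi(v')-\phi(v)$ are within $s(v,v')/n$ of each other.
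By~\eqref{eq:room} we get $\phi'(v')-\phi'(v) \le \dist(v,v')$, so $\phi'$ is a potential.
As the weights are integers, $\lfloor \phi' \rfloor$ is a potential too, and by (i) its values are in $U_0$.

In a general graph, number the strongly connected components so that edges between them go from smaller to larger numbers.
Use the above potential on the $i$-th component, shifted by $-iK$, where $K = N + \max U_0 - \min U_0$.
This is a potential of the whole graph.
Hence the union of the sets $U_0 - iK$ for $i \in [1,n]$ is universal, and $u(n,W) \le n(|\Delta|+1)^{\log n}$.
\end{proof}

\subsection*{Lower bound}

\begin{proof}
Let $U$ be a universal set.
For any potential $\phi$, the window of $(v,v')$ contains $\phi(v')-\phi(v)$.
So $U-U$ meets every window, and $\delta(n,W) \le |U|^2$.
\end{proof}

The exponent $O(\log n)$ in Theorem~\ref{thm:any} cannot be lowered.
Take $n \ge 3$, $B=n^n$, and $W = \set{(-B)^p : p \in [1,n]}$.
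A non-empty sum of fewer than $n$ weights with top exponent $p$ has sign $(-1)^p$ and absolute value between $B^p/2$ and $nB^p$.
So every window contains $0$ or one of the points $\pm nB^p$, and $\delta(n,W) \le 2n+1$.
On graphs with fewer than $B$ vertices, mean payoff over $W$ coincides with the parity condition over $n$ priorities.
Universal graphs for the latter have size $n^{\Omega(\log n)}$~\cite{CDFJLP19,CF18}, hence $u(n,W) = n^{\Omega(\log n)}$.

\section*{Conclusions}
We have determined the size of mean payoff universal graphs up to absolute constants in terms of the largest weight, and asymptotically for large $n$.
In terms of the number of weights we have its order of magnitude when either parameter is fixed, and the order of its logarithm in all cases.
By the equivalence of~\cite{CF18,FGO18}, these are also the sizes of the smallest separating automata.

Three questions remain.
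We do not know the leading constant in Theorem~\ref{thm:largest} for fixed $n$; for $n=2$ this is the classical problem of difference bases for an interval.
When $n$ and $k$ grow together, Theorem~\ref{thm:number} leaves a factor $2^{O(\min(n,k))}$ undetermined.
Lastly, Theorem~\ref{thm:any} characterises quasipolynomial size, and it would be interesting to characterise polynomial size as well.

\end{document}
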